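\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Global Maxima of the Beam Propagation Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The power that a beam of fixed amplitude delivers to a far-field aperture is
maximized over all wavefronts. For slit and circular geometries, a closed-form
necessary and sufficient condition is found for the plane wavefront to be the
\emph{global} maximum. For a uniformly lit circular pupil the condition holds
exactly for apertures up to the first dark Airy ring and for one isolated larger
radius. For a slit every optimal wavefront is a finite sum of arctangents, and
the optimum that first replaces the plane wave is obtained explicitly.
\end{abstract}

\maketitle

\section{Introduction}

Concentrating light by shaping its phase is one of the oldest tasks of optics.
The Airy pattern of an aberration-free pupil, with $84\%$ of the power inside the
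first dark ring, is the standard against which telescopes and laser transmitters
are judged \cite{BornWolf}. Adaptive mirrors and coherently combined fiber
amplifiers \cite{Fan,Mourou} now allow the phase to be set almost at will, while
the amplitude is fixed by the source. A common figure of merit for such systems
is the power passing through a given aperture in the far field. The phases are
usually driven to a common value, on the assumption that a plane wavefront makes
this power largest.

Okulov \cite{Okulov} formulated the question as a variational principle for the
\emph{beam propagation functional}. He concluded that, for symmetric beams and
apertures, the plane wavefront is at least a local maximum. This leaves open
whether a different wavefront does better. We shall see that the local statement
also needs a restriction on the aperture.

The present paper determines when the plane wavefront is the global maximum. The
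general answer for slit and circular geometries is criterion (B) below.
Statement (C) turns it into a sharp rule involving the first dark ring of the
beam. Statement (D) settles every aperture radius for the Airy pattern.
Statements (E) and (F) describe the optimal fields when the plane wavefront fails.

\section{Variational problems for the concentration of light and signals}

Let $x\in\mathbb R^d$, $d=1,2$, be the near-field coordinate in units of the pupil
radius $a$. Let $\xi$ be the far-field angle in units of $\lambda/(2\pi a)$. The
far field of $E(x)$ is $\hat E(\xi)=\int E(x)e^{-i\xi\cdot x}dx$, and an aperture
of radius $c$ collects the power
\begin{equation}\label{power}
(2\pi)^{-d}\int_{|\xi|<c}|\hat E(\xi)|^2d\xi .
\end{equation}
We write $j_\sigma$ for the first positive zero of the Bessel function $J_\sigma$.
It increases with $\sigma$. The tabulated values \cite{AS} that we need are
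\begin{gather}
j_{1/2}=\pi,\quad j_1\approx3.832,\quad j_{3/2}\approx4.493,\quad
j_2\approx5.136,\nonumber\\
j_3\approx6.380,\quad J_4(j_3)=-J_3'(j_3)\approx0.298.\label{table}
\end{gather}
Below $7$, the function $J_0$ has two positive zeros and $J_1$ has one.

When only the total power is prescribed, the maximization of (\ref{power}) is a
linear eigenvalue problem, solved by prolate spheroidal functions
\cite{SlepianPollak,Slepian}. The shape of the concentration set is optimized in
\cite{DonohoStark,Abreu}. In these works the amplitude is free.

When $|E|$ is prescribed, the problem is nonconvex. The closest global result
known to us is Theorem 2.2 of Baeza Guasch \cite{Baeza}. In our units it says that
in $d=1$ a constant phase is optimal for every amplitude on $[-1,1]$ if
$c\le\pi/2$. The proof uses the pointwise positivity of the kernel of
(\ref{power}). For a circular pupil the same argument gives $c\le j_1/2$, which
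is half the radius of the Airy disk.

For larger apertures the kernel changes sign. In \cite{Okulov} the sign of the
second variation is inferred by inserting a nonnegative factor into a positive
integral. That step requires a nonnegative integrand, so the second variation has
to be examined afresh.

Several of our tools come from other fields. It is known in low-rank semidefinite
programming that a second-order test at a rank-deficient point certifies a global
optimum \cite{Journee}; see \cite{Agarwal} for a recent use with band-limited
likelihoods. Statement (A) is an instance of this principle. The reduction of
radial extremal problems to a Bessel kernel on the line goes back to
\cite{deBranges,HoltVaaler}. We also use the ground-state representation of
nonlocal quadratic forms \cite{FrankSeiringer} and the flipping of complex zeros
from phase retrieval \cite{Walther}. Standard Bessel identities are taken from
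\cite{Watson}.

\section{Beam propagation functional and its second variation}

Let the amplitude $A\ge0$ be bounded, integrable and not zero. Let the aperture
transmittance $0\le D\le1$ be even and integrable. A \emph{mask} is a measurable
function with $|u(x)|=1$. It may be a phase mask $e^{i\psi}$, or a unit vector
whose components describe polarizations or mutually incoherent modes. Up to a
constant factor, the functional of \cite{Okulov} is
\begin{equation}
T[u]=(2\pi)^{-d}\int D\,|\widehat{Au}|^2d\xi
=\iint K(x-y)\,\overline{u(x)}\cdot u(y)\,A(x)A(y)\,dx\,dy,
\end{equation}
where $K(x)=(2\pi)^{-d}\int De^{i\xi\cdot x}d\xi$ is real, even and bounded. Put
$V=K*A$ and
\begin{align}
Q(f)&=\frac12\iint K(x-y)\,|f(x)-f(y)|^2A(x)A(y)\,dx\,dy\nonumber\\
&=\int V|f|^2A\,dx-\iint K(x-y)\,\overline{f(x)}\cdot f(y)\,A(x)A(y)\,dx\,dy.
\label{Q}
\end{align}
Every mask then satisfies the exact identity
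\begin{equation}\label{deficit}
T[1]-T[u]=Q(u).
\end{equation}
For bounded real $\phi$ this gives
$T[e^{i\epsilon\phi}]=T[1]-\epsilon^2Q(\phi)+O(\epsilon^4)$. The form $Q$ is
continuous on $L^2(A\,dx)$, and it is additive over components and over real and
imaginary parts. If it takes a negative value, it therefore does so on a real,
smooth, compactly supported $\phi$. This proves the following alternative.

\medskip\noindent\textbf{(A)} \emph{If $Q\ge0$, the plane wavefront is a global
maximum among all scalar and vector masks. Otherwise it is not even a local
maximum among smooth phase masks.}\medskip

In the first case we call the plane wavefront \emph{optimal}. A necessary
condition is $V\ge0$ almost everywhere on $\{A>0\}$. Indeed, let $f$ be the
indicator of a set on which $V\le-\delta$ and $\int A\,dx=\epsilon$. Then
$Q(f)\le-\delta\epsilon+\epsilon^2\sup|K|$, which is negative for small $\epsilon$.

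Now let $A>0$ everywhere, let $\hat A$ have no zeros, and let $D$ be the indicator
of a bounded symmetric set of positive measure. Suppose that $V\ge0$. Since
$\int Ve^{-\epsilon|x|^2}dx\le\sup|D\hat A|$, monotone convergence shows that $V$
is integrable. Its transform $D\hat A$ then agrees almost everywhere with a
continuous function. This is impossible, because $|D\hat A|$ is bounded away from
zero on the aperture and vanishes outside it. Hence, contrary to the conclusion
of \cite{Okulov}, \emph{the plane wavefront of an untruncated Gaussian beam, or of
a one-dimensional sech beam, is not a local maximum for any such hard aperture.}

From now on $A$ vanishes for $|x|>1$, and $D$ is the indicator of $|\xi|<c$.
Except in (F), $A$ depends only on $r=|x|$.

\subsection{Cartesian coordinates}

For a slit, $d=1$ and $K(x)=\sin(cx)/(\pi x)$. Even and odd functions do not
couple in (\ref{Q}). On $(0,1)$ they see the kernels
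\begin{equation}\label{slit}
k_0(r,s)=\frac2\pi\int_0^c\cos\xi r\,\cos\xi s\,d\xi,\qquad
k_1(r,s)=\frac2\pi\int_0^c\sin\xi r\,\sin\xi s\,d\xi .
\end{equation}

A rectangular aperture with a separable amplitude $A_1(x_1)A_2(x_2)$ reduces to
two slits. The operator inequalities $0\le K_i\le V_i$ on $L^2(A_i\,dx_i)$ imply
$K_1\otimes K_2\le V_1\otimes V_2$. Trial functions of one variable give the
converse. The plane wavefront is thus optimal for the rectangle exactly when it
is optimal for both slits.

\subsection{Cylindrical coordinates}

Set $\nu=d/2-1$ and $d\mu=A(r)r^{d-1}dr$ on $(0,1)$. For $m=0,1,2,\dots$ define
\begin{gather}
k_m(r,s)=(rs)^{-\nu}\int_0^cJ_{\nu+m}(\xi r)J_{\nu+m}(\xi s)\,\xi\,d\xi,\label{km}\\
H_mf=Vf-\int k_m(\cdot,s)f(s)\,d\mu(s),\qquad
Q_m(f)=\langle f,H_mf\rangle_{L^2(\mu)}.
\end{gather}
For $d=2$ the addition theorem gives
$K(x-y)=(2\pi)^{-1}\sum_{m\in\mathbb Z}k_{|m|}(r,s)e^{im(\theta-\theta')}$, so that
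\begin{equation}\label{sectors}
Q\Big(\sum_m f_m(r)e^{im\theta}\Big)=2\pi\sum_m Q_{|m|}(f_m).
\end{equation}
For $d=1$, formula (\ref{km}) contains (\ref{slit}), and
$Q(f)=2Q_0(f_{\rm even})+2Q_1(f_{\rm odd})$. In both cases $V=\int k_0\,d\mu$, so
$H_01=0$. We treat the two geometries together.

Introduce
\begin{equation}
h_m(r)=r^{-\nu-m}J_{\nu+m}(cr),\qquad g_m=r^mh_{m+1},\qquad
S_m=\int r^{2m}h_m\,d\mu .
\end{equation}
The far field at the edge of the aperture is
$\hat A(c)=(2\pi)^{\nu+1}c^{-\nu}S_0$, and its radial derivative is
$-(2\pi)^{\nu+1}c^{-\nu}S_1$.

The Bessel recurrences give
\begin{align*}
\xi\big[J_n(\xi r)J_n(\xi s)-J_{n+2}(\xi r)J_{n+2}(\xi s)\big]
&=\frac{2(n+1)}{rs}\,\partial_\xi\big[J_{n+1}(\xi r)J_{n+1}(\xi s)\big],\\
\xi\big[rJ_n(\xi r)J_n(\xi s)-sJ_{n+1}(\xi r)J_{n+1}(\xi s)\big]
&=\partial_\xi\big[\xi J_{n+1}(\xi r)J_n(\xi s)\big].
\end{align*}
Integration with $n=\nu+m$ yields
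\begin{align}
k_m-k_{m+2}&=2(\nu+m+1)\,g_m(r)g_m(s),\label{I1}\\
rk_m-sk_{m+1}&=c\,r^{m+1}h_{m+1}(r)\,s^mh_m(s).\label{I2}
\end{align}
By (\ref{I1}), $Q_{m+2}\ge Q_m$. Consequently
\begin{equation}\label{two}
Q\ge0\quad\Longleftrightarrow\quad Q_0\ge0\ \text{ and }\ Q_1\ge0 .
\end{equation}
By (\ref{I2}), $H_{m+1}r^{m+1}=rH_mr^m+cS_mr^{m+1}h_{m+1}$. Exchanging $r$ and $s$
in (\ref{I2}) gives $H_0r^2=rH_1r-cS_1h_0$. Therefore
\begin{equation}\label{powers}
H_mr^m=c\,r^m\sum_{l=1}^mS_{l-1}h_l,\qquad H_0r^2=c\,(S_0r^2h_1-S_1h_0).
\end{equation}

\section{Maxima of the functional}

\emph{The exact criterion.} Reflect $\mu$ to an even measure on $[-1,1]$. Extend
$h_m$ and $k_0$ evenly, and $k_1$ oddly, in each variable. The operator
\[
Hf(r)=\int_{-1}^1(k_0+k_1)(r,s)\,[f(r)-f(s)]\,d\mu(s)
\]
satisfies $\langle f,Hf\rangle=4Q_0(f_{\rm even})+4Q_1(f_{\rm odd})$. By
(\ref{two}), optimality is equivalent to $H\ge0$. Identity (\ref{I2}) and its
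transpose give
\[
(r-s)(k_0+k_1)=c\,[\,rh_1(r)h_0(s)-h_0(r)\,sh_1(s)\,].
\]
For ${\rm Im}\,z>0$ let $f_z(r)=1/(z-r)$ and
\begin{equation}\label{ab}
\alpha(z)=\int_{-1}^1\frac{h_0(s)\,d\mu(s)}{z-s},\qquad
\beta(z)=\int_{-1}^1\frac{s\,h_1(s)\,d\mu(s)}{z-s}.
\end{equation}
Since $f_z(r)-f_z(s)=(r-s)f_z(r)f_z(s)$, we have
$Hf_z=cf_z\,[\alpha(z)rh_1-\beta(z)h_0]$. Using
$\overline{f_w}f_z=(f_{\bar w}-f_z)/(z-\bar w)$, we obtain
\begin{equation}\label{pick}
\langle f_w,Hf_z\rangle
=c\,\frac{\alpha(z)\overline{\beta(w)}-\beta(z)\overline{\alpha(w)}}{z-\bar w}.
\end{equation}
Taking $w=z$ shows that $H\ge0$ requires ${\rm Im}(\alpha\bar\beta)\ge0$.

For the converse, consider a measure on $[-1,1]$ whose Cauchy transform vanishes
for ${\rm Im}\,z>0$. Expansion at infinity shows that all its moments vanish, so
the measure is zero. Hence $\beta\not\equiv0$, and the $f_z$ span a dense subspace
of $L^2(\mu)$. Suppose that ${\rm Im}(\alpha\bar\beta)\ge0$. The meromorphic
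function $M=\alpha/\beta$ then has ${\rm Im}\,M\ge0$, so it has no poles in the
upper half-plane. Pick's theorem \cite{Donoghue} states that for such a function
the kernel $(M(z)-\overline{M(w)})/(z-\bar w)$ is positive semidefinite. The
kernel (\ref{pick}) is this one multiplied by $c\beta(z)\overline{\beta(w)}$. Thus
$H\ge0$ on a dense subspace, and hence everywhere.

\medskip\noindent\textbf{(B)} \emph{For any amplitude $A(|x|)$ on the pupil and any
$c>0$, the plane wavefront is a global maximum if and only if}
\begin{equation}\label{criterion}
{\rm Im}\big[\alpha(z)\overline{\beta(z)}\big]\ge0\qquad
\text{for all }\ {\rm Im}\,z>0 .
\end{equation}

For a slit this has a direct meaning. The function
\begin{equation}\label{uz}
u_z(x)=\frac{x-\bar z}{x-z}=1-(z-\bar z)f_z(x)
\end{equation}
is a phase mask, and $T[1]-T[u_z]=|z-\bar z|^2Q(f_z)$. So if any wavefront beats
the plane one, a member of the two-parameter family $\psi=2\arctan[(x-x_0)/t]$
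already does.

\medskip
\emph{Finite sufficient conditions.} Let $n\in\{0,1,2\}$ and assume that
\begin{equation}\label{ladder}
c\le j_{\nu+n+1},\qquad S_l=0\ \ (0\le l<n),\qquad S_n\ge0 .
\end{equation}
We show that $Q\ge0$. Expanding the square gives the ground-state representation
\begin{equation}\label{ground}
Q_m(r^mw)=\int r^m(H_mr^m)\,|w|^2d\mu
+\frac12\iint k_m(r,s)(rs)^m|w(r)-w(s)|^2d\mu\,d\mu .
\end{equation}
It holds for all $r^mw\in L^2(\mu)$, because $k_m=O(r^ms^m)$.

For $m\ge n$ the integrand of $k_{m+2}$ in (\ref{km}) is positive, and so is
$g_m$. By (\ref{I1}), $k_m>0$ on $(0,1)^2$. By (\ref{powers}), $H_mr^m=0$ for
$m\le n$, and $H_{n+1}r^{n+1}\ge0$. Formula (\ref{ground}) now shows that $Q_n$
and $Q_{n+1}$ are nonnegative. It also shows that they can vanish only on
multiples of $r^n$ and $r^{n+1}$, respectively.

It remains to treat $0\le m<n$, for which $m+2\in\{n,n+1\}$. If $r^m$ were
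orthogonal to $g_m$, then (\ref{I1}) would give $Q_{m+2}(r^m)=Q_m(r^m)=0$, which
has just been excluded. Every $f$ can therefore be written as $\gamma r^m+f_\perp$
with $f_\perp$ orthogonal to $g_m$. Then
$Q_m(f)=Q_m(f_\perp)=Q_{m+2}(f_\perp)\ge0$. By (\ref{two}),
\emph{condition (\ref{ladder}) implies $Q\ge0$.}

A nonincreasing amplitude is a positive superposition of indicators of $r<b$ with
$b\le1$. For such an indicator $S_m=b^{\nu+m+1}J_{\nu+m+1}(cb)/c$. Hence
\begin{equation}\label{cake}
A\ \text{nonincreasing},\quad c\le j_{\nu+m+1}\quad\Longrightarrow\quad S_m\ge0 .
\end{equation}

\emph{The first dark ring.} Let $c\le j_{\nu+1}$. Then $S_1>0$, so $\hat A$
decreases strictly on this range. If $S_0\ge0$, condition (\ref{ladder}) holds
with $n=0$. If $S_0<0$, then $Q_1(r)=cS_0S_1<0$ by (\ref{powers}), and a small
tilt increases the power. Together with (\ref{cake}) this gives the following rule.

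\medskip\noindent\textbf{(C)} \emph{Let $c\le\pi$ for a slit, or $c\le j_1$ for a
circular pupil. The plane wavefront is a global maximum if and only if
$\hat A(c)\ge0$, that is, if and only if the aperture does not extend beyond the
first dark fringe or ring of the beam. For nonincreasing $A$ it is a global
maximum on this whole range.}\medskip

The last assertion covers truncated Gaussian and sech beams. Its range is twice
that given by kernel positivity. It cannot be enlarged, since for $A=1$ the value
$Q_1(r)=J_{\nu+1}(c)J_{\nu+2}(c)/c$ is negative just above $j_{\nu+1}$. The first
assertion also covers annular pupils and symmetric linear arrays.

\medskip
\emph{The Airy pattern for $c\le j_1$.} Now let $d=2$ and $A=1$ on the unit disk,
so that $d\mu=r\,dr$ and $cS_0=J_1(c)$. For $c\le j_1$ the function $h_1$
decreases on $(0,1)$, so $h_1\ge J_1(c)\ge0$. By (\ref{I1}), $k_0\ge2J_1(c)^2$. By
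(\ref{powers}), $r^{-m}H_mr^m\ge J_1(c)^2$ for $m\ge1$. Inserting these bounds
into (\ref{ground}) and (\ref{sectors}) gives
$Q(u)\ge J_1(c)^2\int_{r<1}|u-u_{\rm av}|^2dx$, where $u_{\rm av}$ is the mean of
$u$ over the pupil.

The Strehl ratio is $\mathcal S=|u_{\rm av}|^2$, and the total power is $\pi$.
With (\ref{deficit}) and Rayleigh's formula for $T[1]$ \cite{BornWolf}, the
encircled fraction of power obeys
\begin{equation}\label{strehl}
T[u]/\pi\le1-J_0(c)^2-J_1(c)^2-J_1(c)^2(1-\mathcal S),\qquad c\le j_1 .
\end{equation}
The aberration need not be small here.

\medskip
\emph{The Airy pattern for $c\ge7$.} Let $\phi_p=(1-r^2)^p$ and
$Q_{pq}=\langle\phi_p,H_0\phi_q\rangle$. Sonine's integral
\begin{equation}\label{sonine}
\int_0^1s^{m+1}(1-s^2)^nJ_m(\xi s)\,ds=2^nn!\,\xi^{-n-1}J_{m+n+1}(\xi)
\end{equation}
gives
\begin{align}
Q_{pq}&=2^{p+q}\int_0^c\big[(p+q)!\,J_1J_{p+q+1}-p!\,q!\,J_{p+1}J_{q+1}\big]
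\frac{d\xi}{\xi^{p+q+1}}\nonumber\\
&=\frac{(2/c)^{p+q}}{2(p+q+1)}
\big[p!\,q!\,(J_pJ_q+J_{p+1}J_{q+1})-(p+q)!\,(J_0J_{p+q}+J_1J_{p+q+1})\big]_{\xi=c}.
\end{align}
Here we used
$[\xi^{-p-q}(J_pJ_q+J_{p+1}J_{q+1})]'=-2(p+q+1)\xi^{-p-q-1}J_{p+1}J_{q+1}$. The
two boundary terms at $\xi=0$ cancel. From here on, $J_n$ without an argument
means $J_n(c)$. The recurrence $J_{n+1}=2nJ_n/c-J_{n-1}$ yields
\begin{align*}
Q_{11}&=2c^{-2}\,[J_1^2+J_2^2-4J_1J_2/c],\\
Q_{12}&=16c^{-4}\,[3J_1^2+2J_2^2-12J_1J_2/c],\\
Q_{22}&=32c^{-6}\,[(72-c^2)J_1^2+(32-c^2)J_2^2+(8c-288/c)J_1J_2].
\end{align*}
Take the mixture of spherical aberration and defocus $\phi=\phi_2-24\phi_1/c^2$.
Then
\begin{equation}\label{spherical}
Q_0(\phi)=-\frac{32}{c^6}\Big[(c^2-36)J_1^2-\frac8c(c^2-18)J_1J_2+(c^2-20)J_2^2\Big].
\end{equation}
The bracket is a quadratic form in $(J_1,J_2)$ with determinant
$(c^2-36)^2-(72/c)^2$. It is positive definite for $c\ge7$. Since $J_1$ and $J_2$
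have no common positive zero, $Q_0(\phi)<0$ for every $c\ge7$.

\medskip
\emph{The Airy pattern for $j_1<c<7$.} Here $J_1<0$. For $\tau>0$ put
\begin{equation}\label{PhiR}
\Phi(c,\tau)=\int_0^1\frac{J_0(cs)\,s\,ds}{\tau+s^2},\qquad
R(c,\tau)=\int_0^1\frac{J_1(cs)\,s^2ds}{\tau+s^2}=-\partial_c\Phi .
\end{equation}
At $z=i\sqrt\tau$ we have $\alpha=-2i\sqrt\tau\,\Phi$ and $\beta=-2R$. So
(\ref{criterion}) requires $\Phi R\ge0$ for all $\tau>0$.

As a function of $\tau$, $\Phi$ has at most two zeros, counted with multiplicity.
If it had three zeros $\tau_i$, partial fractions would give
\[
\int_0^1\frac{J_0(cs)\,p(s^2)\,s\,ds}{(\tau_1+s^2)(\tau_2+s^2)(\tau_3+s^2)}=0
\]
for every polynomial $p$ of degree at most two. But $J_0(cs)$ changes sign at most
twice, so $p\ne0$ can be chosen to make the integrand nonnegative.

Moreover, $\Phi\to+\infty$ as $\tau\to0$, and $\tau\Phi\to J_1/c<0$ as
$\tau\to\infty$. Thus $\Phi$ has exactly one zero $\tau(c)$, and
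$\partial_\tau\Phi<0$ there. If $R(c,\tau(c))\ne0$, the product $\Phi R$ changes
sign and the plane wavefront is not optimal.

By the implicit function theorem, $\tau'(c)=R/\partial_\tau\Phi$. Optimality is
therefore possible only at critical points of $\tau(c)$. Bessel's equation gives
$\partial_c^2\Phi+c^{-1}\partial_c\Phi=\tau\Phi-J_1/c$. At any critical point,
\[
\tau''=-\frac{\partial_c^2\Phi}{\partial_\tau\Phi}=\frac{J_1}{c\,\partial_\tau\Phi}>0 .
\]
Hence there is at most one critical point.

To show that there is one, put $y=1/(1+\tau)$ and expand
$(\tau+s^2)^{-1}=\sum_{n\ge0}y^{n+1}(1-s^2)^n$. By (\ref{sonine}),
\begin{equation}\label{series}
\Phi=\frac yc\sum_{n\ge0}n!\Big(\frac{2y}c\Big)^nJ_{n+1},\qquad
R=\frac yc\sum_{n\ge0}n!\Big(\frac{2y}c\Big)^nJ_{n+2}.
\end{equation}
At $c=j_2$ the first term of $R$ vanishes and the others are positive. Thus
$\tau'(j_2)<0$.

At $c=j_3$ the recurrence gives $J_2=-J_4$, $J_1=-4J_4/c$, $J_0=(1-8/c^2)J_4$ and
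$J_5=8J_4/c$. For $n\ge2$ set $w_n=n!\,(2y/c)^nJ_{n+2}/J_4>0$. Then (\ref{series})
becomes
\begin{equation}\label{w}
R=\frac{yJ_4}c\Big(\sum_{n\ge2}w_n-1\Big),\qquad
\Phi=\frac{2y^2J_4}{c^2}\Big(\sum_{n\ge2}(n+1)w_n-1-\frac2y\Big).
\end{equation}
By (\ref{table}), $w_2=8y^2/c^2<0.2y^2$ and $w_3=384y^3/c^4<0.24$. In the limit
$y=1$ the integral (\ref{PhiR}) gives $R=(1-J_0)/c$, so that
$\sum_{n\ge3}w_n=1/J_4$ there. Since $w_n$ is proportional to $y^n$,
\[
\sum_{n\ge2}w_n<0.2y^2+y^3/0.29 .
\]
The right side is less than $1$ for $y\le5/8$. If $R\ge0$, it follows that
$y>5/8$ and
\[
\sum_{n\ge2}(n+1)w_n\ge5\sum_{n\ge2}w_n-2w_2-w_3>4.36>1+\frac2y ,
\]
so $\Phi>0$. Hence $R<0$ at the zero of $\Phi$, and $\tau'(j_3)>0$. There is thus
exactly one critical point $c_*$, and it lies between $j_2$ and $j_3$.

It remains to prove optimality at $c_*$. For a positive continuous function
$P(r)$, let a tilde mark the quantities built from the amplitude $\tilde A=A/P$.
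By (\ref{Q}), every mask satisfies
\begin{equation}\label{reweight}
T[u]=\int\tilde VP^2\tilde A\,dx-\tilde Q(Pu).
\end{equation}
The first term does not depend on $u$. So if $\tilde Q\ge0$, any mask with
$\tilde Q(Pu)=0$ is a global maximum.

Take $c=c_*$ and $P=\tau(c_*)+r^2$. Then $\tilde S_0=\Phi=0$ and $\tilde S_1=R=0$.
The recurrence for $J_2$ gives $\tilde S_2=2R/c+\tau\Phi-J_1/c>0$. Since
$c_*<j_3$, condition (\ref{ladder}) holds for $\tilde A$ with $n=2$, and
$\tilde Q\ge0$. By (\ref{powers}), $\tilde H_0P=0$, so $u=1$ is a global maximum.
All values of $c$ have now been treated.

\medskip\noindent\textbf{(D)} \emph{The Airy pattern maximizes the encircled power
of a uniformly lit circular pupil if and only if}
\begin{equation}
0<c\le j_1\qquad\text{or}\qquad c=c_* .
\end{equation}
\emph{Here $c_*$ is the only number in $(j_1,7)$ for which the two integrals
(\ref{PhiR}) have a common zero $\tau>0$, and $j_2<c_*<j_3$. For $c\le j_1$ the
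bound (\ref{strehl}) holds. For every $c>j_1$ other than $c_*$, an arbitrarily
small smooth aberration increases the encircled power.}

\medskip
\emph{The optimum beyond the first dark ring.} Return to either geometry. Let $A$
be nonincreasing, with $c\le j_{\nu+2}$ and $\hat A(c)<0$. Consider the equation
\begin{equation}\label{teq}
\int_0^1\frac{h_0(r)\,d\mu(r)}{\sqrt{t^2+r^2}}=0 .
\end{equation}
Its left side is negative for large $t$. For the slit it tends to $+\infty$ as
$t\to0$. For the disk it tends to $\int_0^1J_0(cr)A(r)\,dr$. This limit is
positive by the superposition used in (\ref{cake}), because
\[
\int_0^bJ_0(s)\,ds=\frac{8J_2(b)}b+2J_5(b)+2J_7(b)+\dots>0\qquad(0<b\le j_2).
\]
So (\ref{teq}) has a root $t>0$.

Take $P=\sqrt{t^2+r^2}$. Then $\tilde S_0=0$, and $\tilde S_1\ge0$ by
(\ref{cake}). Condition (\ref{ladder}) with $n=1$ gives $\tilde Q\ge0$. Since
$\tilde H_01=\tilde H_1r=0$, the form $\tilde Q$ vanishes on affine functions of
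$x$. By (\ref{reweight}), any mask for which $Pu$ is affine is a global maximum.

\medskip\noindent\textbf{(E)} \emph{Let $A$ be nonincreasing, $c\le j_{\nu+2}$ and
$\hat A(c)<0$, and let $t>0$ solve (\ref{teq}). The global maximum over all scalar
and vector masks is attained by}
\begin{equation}\label{optimum}
\psi(x)=\pm\arctan\frac xt\quad(\text{slit}),\qquad
u=\frac{(t,\;re^{i\theta})}{\sqrt{t^2+r^2}}\quad(\text{circular pupil}).
\end{equation}

The second mask is a Jones vector of the full Poincar\'e type \cite{Beckley}. For
$A=1$ the statement covers $\pi<c\le j_{3/2}$ and $j_1<c\le j_2$, respectively.

\medskip
\emph{The optimum for an arbitrary slit.} Let $d=1$ and $c>0$, and drop the
assumption that $A$ is even. Let $\mathcal B$ be the Paley--Wiener space of
$L^2(\mathbb R)$ functions with spectrum in $[-c,c]$. For bounded scalar $u$ put
$F_u=K*(Au)\in\mathcal B$. Then $T[u]=\|F_u\|^2$, and
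$\langle G,F_u\rangle=\int\bar GAu\,dx$ for $G\in\mathcal B$. Hence, over phase
masks,
\[
\sup_uT[u]^{1/2}=\Lambda:=\sup_{G\in\mathcal B,\ \|G\|\le1}\int A|G|\,dx .
\]
The last supremum is attained, because weak convergence in $\mathcal B$ implies
bounded pointwise convergence. The phase of a maximizing $G$ is an optimal mask.

Let $u$ be any optimal phase mask and $F=F_u$. From
$\Lambda^2=\int\bar FAu\,dx\le\int A|F|\,dx\le\Lambda^2$ we get $u=F/|F|$ almost
everywhere on $\{A>0\}$.

Suppose that $z$ is a nonreal zero of $F$, and take $u_z$ from (\ref{uz}). Then
$u_zF\in\mathcal B$ has norm $\Lambda$, while
$\langle u_zF,F_{u_zu}\rangle=\Lambda^2$ and $\|F_{u_zu}\|\le\Lambda$. Equality in
the Cauchy--Schwarz inequality forces $F_{u_zu}=u_zF$, that is, $F_{f_zu}=f_zF$.
On the other hand, direct calculation gives
\begin{gather}
f_z(x)F(x)-F_{f_zu}(x)=\frac{f_z(x)}{2\pi i}\big[e^{icx}E_-(z)-e^{-icx}E_+(z)\big],
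\nonumber\\
E_\pm(z)=\int_{-1}^1\frac{e^{\pm ics}A(s)u(s)}{z-s}\,ds .\label{E}
\end{gather}
Thus $E_+(z)=E_-(z)=0$. Both functions are holomorphic at infinity and not
identically zero there, so they have no zeros of large modulus. The entire
function $F$ therefore has only finitely many nonreal zeros.

Let $p$ be the monic polynomial with these zeros. Hadamard's factorization gives
$F(z)=e^{i\gamma+i\kappa z}p(z)G_0(z)$, where $\gamma,\kappa$ are real and $G_0$
is entire and real on the real axis. Hence $|F(-it)/F(it)|\sim e^{2\kappa t}$ as
$t\to+\infty$. But $2\pi iF(z)=e^{icz}E_-(z)-e^{-icz}E_+(z)$, so each of
$|F(\pm it)|$ is asymptotic to a constant times $e^{ct}$ times a power of $t$.
This forces $\kappa=0$. Finally, $G_0$ changes sign only finitely often on
$[-1,1]$, and each sign change adds a phase step of $\pi$.

\medskip\noindent\textbf{(F)} \emph{For a slit with any amplitude and any $c>0$, an
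optimal wavefront exists. Every optimal wavefront has, on $\{A>0\}$ and modulo
$2\pi$, the form}
\begin{equation}
\psi(x)=\gamma+\sum_{l=1}^N\arg(x-z_l),\qquad 0\le N<\infty .
\end{equation}
\emph{Each nonreal $z_l$ is a common zero of the integrals (\ref{E}) and
contributes an arctangent. Each real $z_l$ contributes its limiting form, a step
of $\pi$.}

\section{Conclusion}

For slit and circular geometries, the plane wavefront is a global maximum of the
beam propagation functional exactly when (\ref{criterion}) holds. For
nonincreasing amplitudes this is so up to the first dark ring of the uniform
pupil. In that range no phase, polarization or coherence shaping at fixed
intensity collects more power. Beyond that ring the Airy pattern can be improved
at every radius except one. The slit results apply equally to pulses, with $A$
the spectral amplitude and the aperture a time window.

Ref.~\cite{Okulov} asserts a local maximum with no condition on the size of the
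aperture. We have obtained a global maximum, together with the exact condition
under which it exists. The kernel-positivity result \cite{Baeza} needs no symmetry
of the amplitude, but it stops at half of the sharp range in (C).

Two questions are not settled here. For a circular pupil beyond the threshold, the
best \emph{scalar} wavefront is not determined, and in its range (E) gives only
an upper bound on the power it can collect. For a slit with a wide aperture, (F)
fixes the form of the optimum but not the number $N$ of its terms.

\section{Disclosures}
There are no competing interests to report.

\section{Data availability statement}
The work is analytical and produced no data. Its only numerical input is the
tabulated Bessel values quoted in Sec.~II.

\end{document}
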